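\documentclass{amsart}

\usepackage{amsmath, amssymb, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\pw}{\mathfrak{p}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Fundamental Units in Balady's Cyclic Cubic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Balady's theorem on fundamental units in families of
cyclic cubic fields. The proof uses no regulators and gives an explicit range
for the parameter.
\end{abstract}

\maketitle

In \cite{balady}, Balady attached to suitable pairs of polynomials
$f,g\in\Z[n]$ a family of cyclic cubics
\begin{equation*}
P_{f,g}=X^3+aX^2+\lambda X-1.
\end{equation*}
His construction takes in the earlier families of Shanks \cite{shanks}, of
Lecacheux \cite{lecacheux} and Washington \cite{wash}, and of Kishi
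\cite{kishi}. His main theorem says that two roots of $P_{f,g}$ are a system of
fundamental units when $\deg f<\deg g$, the integer $3a+\lambda^2$ is
squarefree, and $n$ is large. To prove it, he finds the field discriminant from
a Kummer generator computed by machine, estimates the roots using a formula for
the Galois action, and applies Cusick's regulator bound \cite{cusick}. This
leaves a unit index of 1 or 2, and a norm argument from \cite{wash} excludes 2.

Here we replace these steps with two observations. Every irrational integer of
the field has a large conjugate, because the primes dividing $3a+\lambda^2$
ramify. On the other hand, every unit can be multiplied by powers of the roots
so that all of its conjugates become small. The resulting unit must be $\pm1$.
The only algebraic number theory we need is the factorization of a prime in a
Galois extension.

The strategy of ruling out extra units by their size is classical. The
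quadratic form $S$ of Section \ref{ramification} was used for this purpose by
Godwin \cite{godwin}, whose conjecture on units minimizing $S$ was proved for
cyclic fields by Gras \cite{gras}; see Ennola \cite{ennola} and Lu \cite{lu}
for other totally real cubic fields. It is also well known that the logarithmic
unit lattice of a cyclic cubic field is hexagonal and that the conductor bounds
the size of irrational integers from below; both facts appear, for instance, in
Tran and Tian \cite{trantian}. What we add is a direct way to see the
ramification in Balady's families, and the remark that in these families one
crude estimate on a hexagon finishes the proof. The proof, which uses no result
from the papers above, occupies the first three sections. The fourth makes the
range of $n$ explicit in examples.

\section{The Families} \label{families}

Following \cite{balady}, let $f,g,\lambda\in\Z[n]$ satisfy
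\begin{equation} \label{condition}
f^3+g^3+1=\lambda fg,
\end{equation}
and put
\begin{equation*}
a=3(f^2+g^2-fg)-\lambda(f+g),\qquad m=3a+\lambda^2,\qquad
P_{f,g}=X^3+aX^2+\lambda X-1.
\end{equation*}
We fix an integer $n$ at which $f\neq g$ and $m\neq0$, and use the same letters
for the values of these polynomials. Their degrees play no part until Theorem
\ref{main}. The next lemma belongs to Balady's setup; we include a verification
by hand.

\begin{lemma} \label{disc}
The discriminant of $P_{f,g}$ is $D=(f-g)^2m^2$, and its splitting field is a
cyclic cubic field.
\end{lemma}

\begin{proof}
The usual formula $D=a^2\lambda^2+4a^3-4\lambda^3-18a\lambda-27$ can be written
\begin{equation*}
27D=4m^3-r^2,\qquad\textrm{where } r=2\lambda^3+9a\lambda+27.
\end{equation*}
Put $s=f+g$, $t=fg$, and $L=2\lambda-3s$. Then $a+\lambda s=3s^2-9t$, so
\begin{align*}
4m-L^2&=12(a+\lambda s)-9s^2=27(f-g)^2,\\
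r-mL&=3\lambda(a+\lambda s)+9as+27=27(s^3-3st+1-\lambda t)=0,
\end{align*}
the last equality being (\ref{condition}). Hence
$27D=m^2(4m-L^2)=27m^2(f-g)^2$. Since $D$ is a nonzero square, the Galois group
lies in $A_3$. It is not trivial, since a rational root must be $\pm1$ and the
three roots are distinct.
\end{proof}

Call this totally real field $K=K_{f,g}$, and let $\theta_1,\theta_2,\theta_3$
be the roots of $P_{f,g}$. They are units, and
\begin{equation} \label{symmetric}
\theta_1\theta_2\theta_3=1,\qquad \sum\theta_i=-a,\qquad
\sum\theta_i^{-1}=\lambda.
\end{equation}

\section{The Ramified Primes} \label{ramification}

For $x\in\OK$ with conjugates $x_1,x_2,x_3$, listed in any order, set
\begin{equation} \label{S}
S(x)=\Bigl(\sum_i x_i\Bigr)^2-3\sum_{i<j}x_ix_j
=\delta^2+\delta\delta'+\delta'^2,
\end{equation}
where $\delta=x_1-x_2$ and $\delta'=x_2-x_3$. The first expression shows that
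$S(x)\in\Z$, and the second that $S(x)>0$ unless $x\in\Z$. By
(\ref{symmetric}) we have $S(\theta_1^{-1})=\lambda^2+3a=m$. In particular
$m>0$.

\begin{lemma} \label{large}
Suppose $m$ is squarefree. Then $m$ divides $S(x)$ for all $x\in\OK$, and every
$x\in\OK\setminus\Z$ has a conjugate whose square is at least $m/4$.
\end{lemma}

\begin{proof}
Let $\pw$ be a prime of $K$ above a prime $p\mid m$. Since
$\prod_{i<j}(\theta_i^{-1}-\theta_j^{-1})^2=D$ is divisible by $m$, one of the
differences $\theta_i^{-1}-\theta_j^{-1}$ lies in $\pw$. Order the conjugates
of $\theta_1^{-1}$ so that this difference is $\delta$. From
$m=\delta^2+\delta\delta'+\delta'^2$ we get first $\delta'\in\pw$ and then
$m\in\pw^2$. As $p^2\nmid m$, the prime $p$ ramifies.

The inertia group of $\pw$ is therefore the whole Galois group, so the
conjugates of any $x\in\OK$ are congruent modulo $\pw$. By (\ref{S}),
$p\mid S(x)$. This holds for each $p\mid m$, so $m\mid S(x)$. Finally, if
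$x\notin\Z$, list its conjugates in decreasing order. Then $\delta,\delta'>0$
and
\begin{equation*}
m\leq S(x)\leq(\delta+\delta')^2=(x_1-x_3)^2\leq 4\max_i x_i^2. \qedhere
\end{equation*}
\end{proof}

\section{The Hexagon and Fundamental Units} \label{units}

By (\ref{symmetric}), the square of every ratio $\theta_k/\theta_l$ is at most
\begin{equation*}
T=\Bigl(\sum\theta_i^2\Bigr)\Bigl(\sum\theta_i^{-2}\Bigr)
=(a^2-2\lambda)(\lambda^2+2a).
\end{equation*}

\begin{lemma} \label{small}
The units $\theta_1,\theta_2$ are multiplicatively independent. For every unit
$\varepsilon$ of $\OK$ there are $b,c\in\Z$ such that each conjugate $u_i$ of
$u=\varepsilon\theta_1^b\theta_2^c$ satisfies $u_i^2\leq T^{1/3}$.
\end{lemma}

\begin{proof}
Let $\sigma$ generate the Galois group. The homomorphism
\begin{equation*}
\ell(u)=(\log|u|,\ \log|\sigma u|,\ \log|\sigma^2u|)
\end{equation*}
maps the units into the plane of vectors with coordinate sum zero. The vectors
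$v_i=\ell(\theta_i)$ are cyclic shifts of one another, are nonzero because
$\theta_i\neq\pm1$, and add up to zero. So they have equal length and meet at
angles of $120^\circ$. This proves the independence, and shows that
$\Z v_1+\Z v_2$ is the vertex set of a tiling of the plane by equilateral
triangles.

\begin{center}
\begin{tikzpicture}[scale=1.5]
\fill[gray!30] (30:0.577)--(90:0.577)--(150:0.577)--(210:0.577)
  --(270:0.577)--(330:0.577)--cycle;
\draw (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
\draw (0:1)--(180:1) (60:1)--(240:1) (120:1)--(300:1);
\node[right] at (0:1) {$v_1$};
\node[above] at (60:1) {$-v_3$};
\node[above] at (120:1) {$v_2$};
\node[left] at (180:1) {$-v_1$};
\node[below] at (240:1) {$v_3$};
\node[below] at (300:1) {$-v_2$};
\end{tikzpicture}
\end{center}

The points having $0$ as a nearest lattice point form a regular hexagon. Its
vertices are the centers $(v_i-v_j)/3$ of the six triangles $\{0,v_i,-v_j\}$,
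$i\neq j$. Subtracting from $\ell(\varepsilon)$ a nearest lattice point, we
find $b,c$ for which $\ell(u)$ lies in this hexagon. Each coordinate of each
vertex has the form $\frac13\log|\theta_k/\theta_l|$, so is at most
$\frac16\log T$. By convexity the same bound holds for the coordinates of
$\ell(u)$.
\end{proof}

Now suppose that $m$ is squarefree and that $T^{1/3}<m/4$. Given any unit
$\varepsilon$, the unit $u$ of Lemma \ref{small} lies in $\Z$ by Lemma
\ref{large}. Thus $u=\pm1$ and $\varepsilon=\pm\theta_1^{-b}\theta_2^{-c}$.
This proves the following criterion.

\begin{theorem} \label{criterion}
Let $f\neq g$ and $\lambda$ be integers satisfying (\ref{condition}). If
$3a+\lambda^2$ is squarefree and
\begin{equation} \label{inequality}
(\lambda^2+3a)^3>64(a^2-2\lambda)(\lambda^2+2a),
\end{equation}
then $\theta_1,\theta_2$ are a system of fundamental units of $K_{f,g}$.
\end{theorem}

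It remains to let $n$ vary.

\begin{theorem}[Balady {\cite[Theorem 3.1]{balady}}] \label{main}
Let $f,g\in\Z[n]$ be nonzero, with $\deg f<\deg g$ and
$\lambda=(f^3+g^3+1)/(fg)\in\Z[n]$. For all sufficiently large $|n|$ such that
$3a+\lambda^2$ is squarefree, $\theta_1,\theta_2$ are a system of fundamental
units of $K_{f,g}$.
\end{theorem}

\begin{proof}
We have $\deg\lambda=2\deg g-\deg f>\deg g$, so
$\deg a=\deg\lambda+\deg g<2\deg\lambda$. As $|n|\to\infty$, the left side of
(\ref{inequality}) is therefore asymptotic to $\lambda^6$ and the right side is
$o(\lambda^6)$. Also $f(n)\neq g(n)$ for large $|n|$, so Theorem
\ref{criterion} applies.
\end{proof}

\section{Examples} \label{examples}

Inequality (\ref{inequality}) holds whenever $|g|\geq20|f|>0$. Indeed, in that
case
\begin{equation*}
|\lambda|\geq\frac{|g|^3-2|f|^3}{|fg|}\geq19|g|\geq380
\qquad\textrm{and}\qquad
|a|\leq3.16\,g^2+1.05\,|\lambda g|\leq\frac{\lambda^2}{15},
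\end{equation*}
so that
\begin{equation*}
64T\leq64\cdot\frac{\lambda^4}{200}\cdot\frac{17\lambda^2}{15}
<\Bigl(\frac{4\lambda^2}{5}\Bigr)^3\leq m^3.
\end{equation*}
For the families named in \cite{balady}, the roots are thus fundamental units
in the following ranges, provided that $m$ is squarefree.

\begin{center}
\begin{tabular}{r|r|r|r|r}
 & $f$ & $g$ & Range & Ref. \\
\hline
$L_n$ & $-1$ & $-n$ & $|n|\geq20$ & \cite{lecacheux}, \cite{wash} \\
$K_n$ & $-n$ & $-n^2-n-1$ & $|n|\geq21$ & \cite{kishi} \\
$K'_n$ & $-n$ & $n^3-1$ & $|n|\geq5$ & \cite{kishi} \\
$B_n$ & $-n^2$ & $n^3-1$ & $|n|\geq21$ & \cite{balady}
\end{tabular}
\end{center}

These ranges are not best possible, but they are inherited by the infinitely
many families that Balady obtains by iterating $(f,g)\mapsto(g,(g^3+1)/f)$.
This is because $|g|\geq20|f|>0$ implies
$|(g^3+1)/f|\geq20(g^2-1)\geq20|g|$.

Shanks's family has $f=0$ and needs separate treatment in \cite{balady}, but
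Theorem \ref{criterion} covers it. With $(f,g,\lambda)=(0,-1,n)$ we get
$m=n^2+3n+9$ and $T=(n^2+4n+9)(n^2+2n+6)$. The two factors of $T$ are positive
with average less than $m$. So $T<m^2$, and (\ref{inequality}) holds once
$m\geq64$.

Some hypothesis on size is necessary: Balady notes that the roots of $B_{-1}$,
where $m=7$, give a subgroup of index 3. At the cost of a deeper input,
(\ref{inequality}) can be weakened to $m>9$. The theorem of Gras \cite{gras}
says that in a cyclic cubic field, a unit minimizing $S$ among the units
$\neq1$ of norm 1 forms a fundamental system with its conjugate, provided that
the minimum exceeds 9. When $m$ is squarefree, Lemma \ref{large} shows that the
minimum is $m$ and that $\theta_1^{-1}$ attains it.

\begin{thebibliography}{99}

\bibitem{balady}
S.~Balady, \emph{Families of cyclic cubic fields}, J. Number Theory
\textbf{167} (2016), 394--406. Theorem numbers refer to arXiv:1511.04783.

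\bibitem{cusick}
T.~W. Cusick, \emph{Lower bounds for regulators}, Number Theory,
Noordwijkerhout 1983, Lecture Notes in Math. \textbf{1068}, Springer, 1984,
63--73.

\bibitem{ennola}
V.~Ennola, \emph{On a conjecture of H.~J. Godwin on cubic units}, Ann. Acad.
Sci. Fenn. Ser. A I Math. \textbf{12} (1987), 319--328.

\bibitem{godwin}
H.~J. Godwin, \emph{The determination of units in totally real cubic fields},
Proc. Cambridge Philos. Soc. \textbf{56} (1960), 318--321.

\bibitem{gras}
M.-N. Gras, \emph{Note \`a propos d'une conjecture de H.~J. Godwin sur les
unit\'es des corps cubiques}, Ann. Inst. Fourier (Grenoble) \textbf{30} (1980),
no.~4, 1--6.

\bibitem{kishi}
Y.~Kishi, \emph{A family of cyclic cubic polynomials whose roots are systems of
fundamental units}, J. Number Theory \textbf{102} (2003), 90--106.

\bibitem{lecacheux}
O.~Lecacheux, \emph{Units in number fields and elliptic curves}, Advances in
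Number Theory (Kingston, ON, 1991), Oxford Univ. Press, 1993, 293--301.

\bibitem{lu}
J.~Lu, \emph{The conjectures of Godwin and Ennola on units in totally real
cubic fields}, arXiv:2611.20930 (2026).

\bibitem{shanks}
D.~Shanks, \emph{The simplest cubic fields}, Math. Comp. \textbf{28} (1974),
1137--1152.

\bibitem{trantian}
H.~T.~N. Tran and P.~Tian, \emph{The size function for cyclic cubic fields},
arXiv:1609.02858 (2016).

\bibitem{wash}
L.~C. Washington, \emph{A family of cubic fields and zeros of 3-adic
$L$-functions}, J. Number Theory \textbf{63} (1997), 408--417.

\end{thebibliography}

\end{document}
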